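\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{classification}{Classification}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ce}[1]{\lceil #1\rceil}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title[Rational surface singularities of arbitrary multiplicity]
{The classification of rational surface singularities of arbitrary multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the graphs of rational surface singularities, together with their
fundamental cycles, in every multiplicity. Each graph is assembled in a unique
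way from three explicit kinds of parts, described by Farey fractions, and every
assembly is rational. It follows that the fundamental cycle always has a
coefficient at most 2. If there are non-$(-2)$-curves, one of them has
coefficient at most 6, and for trees this is the only restriction on the
coefficients on the canonical model. We also find the largest coefficient that
occurs in each multiplicity.
\end{abstract}

\maketitle

\section*{Introduction}
Whether a surface singularity is rational can be read off from its resolution
graph, and the same is then true for its multiplicity, the degree of the graph
\cite{ar}. Laufer's algorithm \cite{la} answers both questions for a given
graph, but it does not say what the rational graphs look like. They have been
listed in degree 3 by Artin \cite{ar}, in degree 4 by Stevens \cite{st4} and in
degree 5 by Tosun, \"Ozkan and Oer \cite{too}. Those with almost reduced
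fundamental cycle are known in all degrees \cite{ro,gu}.

The closest predecessor of this paper is that of Stevens \cite{st}. He proposes
to describe rational graphs by a list of parts and rules for putting them
together. Using rational double point (RDP) configurations as parts, he settles
degree 6 and the new case which appears in degree 8. His method needs more and
more information on smaller graphs as the number of non-reduced non-$(-2)$'s
grows, and he leaves open whether all degrees can be treated.

We give such a description for all degrees, without any hypothesis on the graph
(Theorem \ref{main}). A part consists of one vertex and its half-edges, each
half-edge being labelled by a rational number. The parts are of three kinds,
given by closed formulas in two coprime integers, and two parts fit together if
their labels are neighbours in a certain Farey sequence. Every assembly is a
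rational graph, whose fundamental cycle and degree are displayed on the parts,
and every rational graph has exactly one assembly. Moreover, one can never get
stuck: each partial assembly can be completed. In a fixed degree only finitely
many parts occur.

The local description has global consequences. Stevens shows that a
non-$(-2)$-vertex has multiplicity at most 6 in the fundamental cycle, provided
it is the only non-$(-2)$ of the graph \cite[\S6]{st}. We remove this hypothesis.
On every rational graph of degree at least 3 some non-$(-2)$ has multiplicity at
most 6 (Theorem \ref{six}). Conversely, any tree with multiplicities, one of
which is at most 6, is the graph of a canonical model (Theorem \ref{realise}).
We also prove that every rational graph has a vertex of multiplicity at most 2
(Theorem \ref{two}), so every rational surface singularity contains a smooth
curve or a curve of multiplicity two. In the other direction, the largest
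multiplicity of a vertex in degree $m$ is $2m$ for $m=3,4$ and $2m-1$ for
$m\geq5$ (Theorem \ref{max}). Finally, we refine the estimate for the complexity
given in \cite{lt} and \cite{st}.

Our starting point is the computation of the fundamental cycle from a central
vertex, due to R\"ohr \cite{ro} and explained in \cite[\S5]{st}. The new
observation is that rationality forces the resulting multiplicity sequences to
be differences of Beatty sequences, and that the sequences at the two ends of an
edge have reciprocal slopes. Here we use a lemma of Graham, Lin and Lin
\cite{gll}. The list of parts then comes from a finite variant of Uspensky's
theorem \cite{us} that three Beatty sequences cannot partition the positive
integers. Similar arithmetic governs foliations on Seifert manifolds, in the
work of Jankins--Neumann \cite{jn} and Naimi \cite{na}. This is no accident: a
singularity is rational if and only if its link is an L-space \cite{ne}, and
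Rasmussen \cite{ra} has extended the Jankins--Neumann formula to a recursion for
L-space graph manifolds. That recursion does not record the fundamental cycle or
the degree. Our proofs are elementary and do not use these topological results.

Section 1 fixes notation. In Section 2 we attach slopes to the edges of a
rational graph, and Section 3 contains the classification. In Section 4 we
follow the labels along chains. This is applied to the canonical model in
Section 5. The last section deals with graphs of given degree.

\section{Rational graphs}
Throughout, $\Gamma$ is a finite tree whose vertices $v$ have integral weights
$b_v\geq2$. We write $u\sim v$ for adjacent vertices. Cycles are integral
combinations of symbols $E_v$, with $E_v^2=-b_v$, and $E_u\cdot E_v=1$ if
$u\sim v$; the other products vanish. The genus is determined by $p_a(E_v)=0$ and
\begin{equation}\label{genus}
p_a(A+B)=p_a(A)+p_a(B)+A\cdot B-1\;.
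\end{equation}
A reduced connected cycle, such as $E=\sum E_v$, has genus 0. A cycle $A$ is
\textit{anti-nef} if $A\cdot E_v\leq0$ for all $v$. If $\Gamma$ is negative
definite, there is a smallest positive anti-nef cycle, the \textit{fundamental
cycle} $Z=\sum z_vE_v$. We call $z_v$ the \textit{multiplicity} of $v$.

\begin{defn}
The graph $\Gamma$ is \textit{rational} if it is negative definite and
$p_a(Z)=0$. Its \textit{degree} is $m=-Z^2$.
\end{defn}

By Artin \cite{ar} these are the graphs of the minimal resolutions of rational
singularities, the degree is the multiplicity of the singularity, and
$p_a(A)\leq0$ for every cycle $A>0$ on a rational graph. Adjunction gives
\begin{equation}\label{degree}
m=2+\sum z_v(b_v-2)\;.
\end{equation}

A \textit{computation sequence} starts with $E$, and passes from $D$ to $D+E_v$
for some $v$ with $D\cdot E_v>0$, as long as this is possible. On a negative
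definite graph it ends with $Z$. \textit{Laufer's criterion} \cite{la} states
that the graph is rational if and only if $D\cdot E_v=1$ in every step of one,
and then of each, computation sequence. By \textit{step} $(v,s)$ we mean the
step which raises the coefficient of $E_v$ from $s$ to $s+1$; here $1\leq s<z_v$.

The neighbours of a $(-2)$-vertex $v$ have total multiplicity at most $2z_v$.
Therefore the multiplicities along a path, whose inner vertices are $(-2)$'s,
form a concave sequence. A \textit{tail} of length $l\geq 1$ at $v$ is a
component of $\Gamma\setminus\{v\}$ which is a chain of $l$ $(-2)$-vertices,
joined to $v$ at one of its ends.

\section{Slopes}
Let $\Gamma$ be rational, $v$ a vertex and $s\geq1$. Consider the cycles
$A\geq E$ with coefficient $s$ at $v$ and with $A\cdot E_w\leq0$ for all
$w\neq v$. One such cycle is obtained from $sZ$ by lowering the coefficient at
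$v$. The coefficientwise minimum of two such cycles is again one, so there is a
smallest, $X_v(s)$.

\begin{defn}
For $u\sim v$ let $f_{vu}(s)$ be the coefficient of $E_u$ in $X_v(s)$.
\end{defn}

The successive differences of $f_{vu}$ form the multiplicity sequence of
\cite[\S6]{st}. By minimality $X_v(s+t)\leq X_v(s)+X_v(t)$, so
\begin{equation}\label{subadd}
f_{vu}(s+t)\leq f_{vu}(s)+f_{vu}(t)\;.
\end{equation}
If $u$ lies in a tail of length $l$ at $v$, then
\begin{equation}\label{tail}
f_{vu}(s)=\ce{sl/(l+1)}\;.
\end{equation}
Indeed, this is the least possible next to last term of a concave sequence of
integers going from $0$ to $s$ in $l+1$ steps.

\begin{lemma}\label{steps}
Let $s<z_v$ and $u\sim v$. In every computation sequence the coefficient of
$E_u$ at step $(v,s)$ equals $f_{vu}(s)$. In particular $f_{vu}(s)\leq z_u$, and
\begin{equation}\label{sum}
\sum_{u\sim v}f_{vu}(s)=b_vs+1\qquad\text{for } 1\leq s<z_v\;.
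\end{equation}
\end{lemma}

\begin{proof}
Put $X=X_v(s)$, and let $D$ be the cycle to which $E_v$ is added in step $(v,s)$.
If $A\leq X$, $w\neq v$ and $A\cdot E_w>0$, then $(X-A)\cdot E_w<0$, so
$A+E_w\leq X$. It follows by induction that $D\leq X$. Continue from $D$ by
adding vertices $w\neq v$ with positive intersection as long as possible. This
process stays below $X$, so it ends with $X$. Thus $X$ occurs in a computation
sequence, and $X\cdot E_v\leq1=D\cdot E_v$ by Laufer's criterion. As $X-D\geq 0$
has coefficient 0 at $v$, it has coefficient 0 at all neighbours of $v$. Equation
\eqref{sum} says that $D\cdot E_v=1$.
\end{proof}

For $u\sim v$, $s<z_v$ and $t<z_u$ we obtain the \textit{reciprocity} rule
\begin{equation}\label{recip}
f_{vu}(s)>t\quad\Longleftrightarrow\quad f_{uv}(t)\leq s\;,
\end{equation}
because both sides state that step $(u,t)$ comes before step $(v,s)$.

The next lemma is due to Graham, Lin and Lin \cite{gll}. We include the proof.

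\begin{lemma}\label{nearly}
Let $f(1),\dots,f(n)$ be positive integers with
$0\leq f(s)+f(t)-f(s+t)\leq1$ whenever $s+t\leq n$. Then there is an irrational
$\alpha>0$ with $f(s)=\ce{s\alpha}$ for all $s\leq n$.
\end{lemma}

\begin{proof}
We have to show that $\max\,(f(s)-1)/s<\min f(t)/t$, that is,
$t(f(s)-1)<sf(t)$ for all $s,t\leq n$. Use induction on $s+t$; the case $s=t$ is
trivial. For $s>t$ we have
\[
t(f(s)-1)\leq t(f(s-t)-1)+tf(t)<(s-t)f(t)+tf(t)\;,
\]
and for $s<t$
\[
sf(t)\geq sf(t-s)+s(f(s)-1)>(t-s)(f(s)-1)+s(f(s)-1)\;.\qedhere
\]
\end{proof}

\begin{prop}\label{slopes}
Let $\Gamma$ be a weighted tree and $Z=\sum z_vE_v\geq E$ an anti-nef cycle. Then
$\Gamma$ is rational with fundamental cycle $Z$ if and only if there are
irrational numbers $\alpha_{vu}>0$, for $u\sim v$, with
$\alpha_{vu}\alpha_{uv}=1$ and
\begin{align}
(z_v-1)\,\alpha_{vu}&<z_u &&\text{for all $v$ and all $u\sim v$},\label{S1}\\
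\sum_{u\sim v}\ce{s\alpha_{vu}}&=b_vs+1&&\text{for all $v$ and }1\leq s<z_v.\label{S2}
\end{align}
For any such \emph{slopes} one has $f_{vu}(s)=\ce{s\alpha_{vu}}$ for $s<z_v$.
\end{prop}

\begin{proof}
Let $\Gamma$ be rational with fundamental cycle $Z$. For $s+t<z_v$ the numbers
$f_{vu}(s)+f_{vu}(t)-f_{vu}(s+t)$ are non-negative by \eqref{subadd}, and their
sum over $u$ is 1 by \eqref{sum}. So Lemma \ref{nearly} applies to each $f_{vu}$,
with $n=z_v-1$.

Fix a computation sequence and an edge $vu$. If $z_v=z_u=1$, take any slope.
Otherwise we may suppose that the last step at $u$ or $v$ takes place at $v$.
Then $f_{vu}(z_v-1)=z_u$. Choose an irrational $\alpha$ with
$f_{vu}(s)=\ce{s\alpha}$ for $s<z_v$. We get $z_u-1<(z_v-1)\alpha<z_u$, so
$\alpha_{vu}=\alpha$ and $\alpha_{uv}=1/\alpha$ both satisfy \eqref{S1}. For
$t<z_u$, reciprocity shows that $f_{uv}(t)$ is the least $s$ with $s\alpha>t$,
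which is $\ce{t/\alpha}$. Now \eqref{S2} follows from \eqref{sum}.

Conversely, let slopes be given. As $\Gamma$ is a tree, there are real numbers
$x_v>0$ with $\alpha_{vu}=x_u/x_v$. Order the pairs $(v,s)$ with $1\leq s<z_v$ by
increasing value of $s/x_v$, breaking ties arbitrarily; there are no ties between
adjacent vertices. Starting from $E$, add the $E_v$ in this order. When the pair
$(v,s)$ is reached, the current cycle $D$ has coefficient $s$ at $v$. At a
neighbour $u$ its coefficient is
\[
1+\#\{\,t\mid 1\leq t<z_u,\ t<s\alpha_{vu}\}=\ce{s\alpha_{vu}}\;,
\]
by \eqref{S1}. So $D\cdot E_v=1$ by \eqref{S2}. The sequence ends with $Z$, and
$p_a(Z)=0$ by \eqref{genus}. Adjunction gives $Z^2=-2-\sum z_v(b_v-2)<0$. Hence
the identity
\[
\Bigl(\sum_v t_vz_vE_v\Bigr)^2=\sum_v t_v^2z_v\,(Z\cdot E_v)
-\sum_{\text{edges }uv}z_uz_v(t_u-t_v)^2
\]
shows that $\Gamma$ is negative definite. Our sequence is a computation sequence,
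so $Z$ is the fundamental cycle and $\Gamma$ is rational. The last statement
follows from Lemma \ref{steps}.
\end{proof}

\section{Parts and their assembly}
We now replace the slopes by discrete labels, and solve the equations \eqref{S2}.
Denominators always refer to reduced fractions. We put $a/0=\infty$ for $a>0$,
and $1/\infty=0$.

\begin{defn}
For positive integers $z$, $z'$ let $F(z,z')$ be the finite set consisting of
$(z'-1)/z$, $z'/(z-1)$ and all fractions $t/s$ between these two with
$1\leq s<z$ and $1\leq t<z'$. A \textit{joint} between $z$ and $z'$ is a pair
$(r,r')$ such that $1/r'<r$ are consecutive elements of $F(z,z')$.
\end{defn}

Inversion maps $F(z,z')$ onto $F(z',z)$, so $(r',r)$ is then a joint between $z'$
and $z$.

\begin{defn}
An \textit{arm} at a vertex of multiplicity $z$ is a pair $(z',r)$, consisting of
a positive integer $z'$ and a \textit{label} $r$. For $z=1$ the label is
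$\infty$. For $z\geq2$ it is a rational number with denominator less than $z$,
such that
\[
(z-1)\,r\leq z'<zr+1\;.
\]
An arm $(z',r)$ at multiplicity $z$ \textit{fits} an arm $(z,r')$ at multiplicity
$z'$ if $(r,r')$ is a joint between $z$ and $z'$.
\end{defn}

For given $z$ and $z'$ the possible labels are exactly the elements of $F(z,z')$
other than the smallest. So each arm fits exactly one arm.

\begin{defn}\label{parts}
A \textit{part} is a vertex with a weight $b\geq2$, a multiplicity $z\geq1$ and a
finite family of arms $(z_i,r_i)$ with $\sum z_i\leq bz$, which is of one of the
following three kinds.
\begin{itemize}
\item \textit{Reduced}: $z=1$.
\item \textit{Ordinary}: there are coprime $q,q'\geq1$ with
$\max(q,q')<z\leq q+q'$, the labels have denominators $q,q',1,\dots,1$, and
\[
\sum r_i=b+\frac1{qq'}\;.
\]
If $q$ or $q'$ equals 1, the corresponding arm may be absent.
\item \textit{Exceptional}: there are coprime $q,q'\geq2$ with $z=q+q'+1$, the
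labels have denominators $q,q',q+q',1,\dots,1$, the third label is congruent to
$-1/(q+q')$ modulo $\mathbb Z$, and
\[
\sum r_i=b+\frac1{qq'}-\frac1{q+q'}\;.
\]
\end{itemize}
\end{defn}

We use the standard properties of the Farey series $\mathcal F_n$ of fractions in
$[0,1]$ with denominator at most $n$. Two of its elements $x<y$, with
denominators $q$ and $q'$, are consecutive if and only if $y-x=1/qq'$ and
$q+q'>n$. If $x=p/q$ and $y=p'/q'$ satisfy $y-x=1/qq'$, then the pairs $(s,t)$
with $s>0$ and $x<t/s<y$ are the pairs $i(q,p)+j(q',p')$ with integers
$i,j\geq1$.

\begin{lemma}\label{arith}
Let $z\geq2$ and $b$ be integers, and let the $r_i$ be finitely many rational
numbers with denominators less than $z$. Then
\[
\sum_i\ce{sr_i}=bs+1\qquad\text{for }1\leq s<z
\]
if and only if the $r_i$ satisfy the conditions on the labels of an ordinary or
of an exceptional part.
\end{lemma}

\begin{proof}
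Put $n=z-1$ and $\rho_i=\ce{r_i}-r_i$. Order these numbers so that
$\rho_1\geq\rho_2\geq\cdots$, and append zeros. The equations are equivalent to
$\sum\ce{r_i}=b+1$ together with
\begin{equation}\label{beatty}
\sum_i\fl{s\rho_i}=s-1\qquad\text{for }1\leq s\leq n\;.
\end{equation}
Taking for $s$ the denominator of $\rho_1$ we see that \eqref{beatty} implies
$\rho_1+\rho_2<1$. Assume this inequality and put $\rho=\rho_2$,
$\sigma=1-\rho_1$. The number of integers $t$ with $\rho<t/s<\sigma$ is
$N(s)=s-1-\fl{s\rho_1}-\fl{s\rho_2}$, so \eqref{beatty} reads
\[
N(s)=\sum_{i\geq3}\fl{s\rho_i}\qquad\text{for }1\leq s\leq n\;.
\]

If $\rho_3=0$, this says that $\rho$ and $\sigma$ are consecutive in
$\mathcal F_n$. With $q,q'$ their denominators, that means
$\rho_1+\rho_2=1-1/qq'$ and $q+q'>n$.

Let $\rho_3>0$ and suppose that \eqref{beatty} holds. The least $s$ with $N(s)>0$
is $h=\ce{1/\rho_3}\leq n$. So there is a reduced fraction $a/h$ strictly between
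$\rho$ and $\sigma$. It is the mediant of consecutive elements $x<y$ of
$\mathcal F_{h-1}$, with denominators $q+q'=h$, and
$x\leq\rho<\sigma\leq y$. From $\rho_1\geq\rho_2\geq1/h$ we get
$2\leq a\leq h-2$. Hence $x\neq0$ and $y\neq1$, so $q,q'\geq2$. Therefore
$N(h)=1$ and $N(h+1)=0$. Since $\fl{(h+1)\rho_3}\geq1$, we must have $n=h$. All
denominators are at most $n$, so $\rho=x$, $\sigma=y$ and $\rho_3=1/n$, while
$N(n)=1$ gives $\rho_4=0$. Thus
\[
\rho_1+\rho_2=1-\frac1{qq'}\;,\qquad \rho_3=\frac1{q+q'}\;,\qquad z=q+q'+1\;.
\]
Conversely, such numbers satisfy \eqref{beatty}, as $N(s)=0$ for $s<n$ and
$N(n)=1$.

Together with $\sum\ce{r_i}=b+1$ the two solutions give the sums of Definition
\ref{parts}. For the converse, let the labels be as in that definition, and let
$\rho_1,\rho_2$ belong to the denominators $q,q'$. Then
$\rho_1+\rho_2\equiv-1/qq'$ modulo $\mathbb Z$, and
$0\leq\rho_1+\rho_2\leq2-1/q-1/q'$. So $\rho_1+\rho_2=1-1/qq'$ and
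$\sum\ce{r_i}=b+1$, and we have one of the two solutions.
\end{proof}

\begin{theorem}\label{main}
Let $\Gamma$ be a weighted tree with positive integers $z_v$. Then $\Gamma$ is a
rational graph with fundamental cycle $\sum z_vE_v$ if and only if one can put on
each edge $vu$ a joint $(r_{vu},r_{uv})$ between $z_v$ and $z_u$, in such a way
that every vertex $v$ with the arms $(z_u,r_{vu})$, $u\sim v$, is a part. The
joints are uniquely determined, and
\begin{equation}\label{label}
f_{vu}(s)=\ce{sr_{vu}}\qquad\text{for }1\leq s<z_v\;.
\end{equation}
\end{theorem}

\begin{proof}
The inequalities $\sum z_i\leq bz$ say that $\sum z_vE_v$ is anti-nef. We apply
Proposition \ref{slopes}. The two inequalities \eqref{S1} for an edge $vu$ state
that $\alpha=\alpha_{vu}$ lies between the extreme elements of $F(z_v,z_u)$. As
$\alpha$ is irrational, this means that $1/r'<\alpha<r$ for a joint $(r,r')$,
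and every joint arises in this way.

For $s<z_v$ we have $\ce{s\alpha}=\ce{sr}$. Otherwise there would be an integer
$t$ with $s\alpha<t<sr\leq z_u$, and $t/s$ would be an element of $F(z_v,z_u)$
between $1/r'$ and $r$. In the same way $\ce{t/\alpha}=\ce{tr'}$ for $t<z_u$. So
\eqref{S2} depends only on the joints. It is an empty condition if $z_v=1$, and
for $z_v\geq2$ it says by Lemma \ref{arith} that $v$ is ordinary or exceptional.
This proves the equivalence and \eqref{label}. For $z_v\geq2$ the denominator of
$r_{vu}$ is less than $z_v$, so
\begin{equation}\label{min}
r_{vu}=\min_{1\leq s<z_v}f_{vu}(s)/s\;,
\end{equation}
which gives uniqueness.
\end{proof}

No part in the list is superfluous.

\begin{prop}\label{complete}
Every finite tree of parts, joined along fitting arms, can be completed to one
without free arms. In particular, every part occurs in a rational graph.
\end{prop}

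\begin{proof}
A free arm fits an arm $(z_0,r)$ at a vertex of some multiplicity $z$. By
induction on $z$ it suffices to find a part which contains this arm, and whose
other arms $(z_i,r_i)$ have $z_i<z$. For $z=1$ take no other arms and
$b=\max(2,z_0)$.

For $z\geq2$ put $n=z-1$ and $k=\ce r$. Let $r^-$ be the largest fraction below
$r$ with denominator at most $n$, and put $r_1=k-r^-$, so $0<r_1\leq1$. Take
$b=k+1$ and the arms $(z_0,r)$, $(\ce{nr_1},r_1)$ and $(n,1)$. The labels have sum
$b+r-r^-$, and satisfy the conditions for an ordinary part. Finally
$z_0\leq\ce{zr}\leq\ce{nr}+k$ and $\ce{nr_1}=nk-\ce{nr}+1$, so
$z_0+\ce{nr_1}+n\leq bz$.
\end{proof}

\begin{classification}[of rational graphs]
Start with any part. As long as there is a free arm, attach to it any part
containing the arm that fits. If no free arm is left, the result is a rational
graph. Its fundamental cycle is given by the multiplicities of the parts, and its
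degree is $2+\sum z(b-2)$, the sum being taken over the parts. Every rational
graph is obtained, from exactly one tree of parts.
\end{classification}

To write down a non-reduced part one chooses the non-zero fractional parts of the
labels, as in Table \ref{frac}, adds non-negative integers to them, and adjoins
any number of positive integral labels. The weight is $b=\sum\ce{r_i}-1$. For
each $z_i$ one then has the interval $(z-1)r_i\leq z_i<zr_i+1$, subject to
$\sum z_i\leq bz$. By \eqref{degree} the table covers all non-$(-2)$'s up to
degree 10.

\begin{table}[ht]
\caption{Non-zero fractional parts of the labels}\label{frac}
\renewcommand{\arraystretch}{1.35}
$\begin{array}{cll}
z&\text{ordinary}&\text{exceptional}\\ \hline
2&\emptyset\\
3&\{\frac12\}\\
4&\{\frac13\},\ \{\frac12,\frac23\}\\
5&\{\frac14\},\ \{\frac13,\frac34\},\ \{\frac12,\frac23\}\\
6&\{\frac15\},\ \{\frac14,\frac45\},\ \{\frac13,\frac34\},\
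  \{\frac25,\frac23\},\ \{\frac12,\frac35\}&\{\frac12,\frac23,\frac45\}\\
7&\{\frac16\},\ \{\frac15,\frac56\},\ \{\frac14,\frac45\},\
  \{\frac13,\frac34\},\ \{\frac25,\frac23\},\ \{\frac12,\frac35\}\\
8&\{\frac17\},\ \{\frac16,\frac67\},\ \{\frac15,\frac56\},\
  \{\frac14,\frac45\},\ \{\frac27,\frac34\},&\{\frac13,\frac34,\frac67\},\\
 &\{\frac13,\frac57\},\ \{\frac25,\frac23\},\ \{\frac37,\frac35\},\
  \{\frac12,\frac47\}&\{\frac12,\frac35,\frac67\}\\ \hline
\end{array}$
\end{table}

\begin{example}\label{eight}
Consider the following chain of nine vertices.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|ccccccccc}
\text{weight}&2&2&2&2&2&2&2&2&3\\
\text{multiplicity}&2&3&4&5&6&7&8&5&2\\
\text{label to the left}&&\frac12&\frac23&\frac34&\frac45&\frac56&\frac67&\frac74&4\\
\text{label to the right}&3&2&\frac32&\frac43&\frac54&\frac65&\frac35&\frac13&
\end{array}
\]
To the vertex of multiplicity 8 attach a $(-2)$ of multiplicity 4, with the joint
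$(\frac12,\frac73)$. The vertex of multiplicity 8 is exceptional, with
$(q,q')=(2,5)$, and the others are ordinary. So this is a rational graph of
degree 4.
\end{example}

\section{Closed chains}
In this section $\Gamma$ is rational. We study how the non-integral labels
propagate through the graph.

\begin{defn}
Let $z_v\geq2$. An edge $vu$ is \textit{principal at} $v$ if $r_{vu}$ is not an
integer and is not the third label of an exceptional part. A \textit{closed
chain} is a path in $\Gamma$ which contains every edge that is principal at one
of its vertices.
\end{defn}

At most two edges are principal at $v$, and exactly two if $v$ is exceptional.
If $vu$ is not principal at $v$, then by \eqref{label}
\begin{equation}\label{flat}
f_{vu}(s)=sf_{vu}(1)\qquad\text{for }1\leq s<z_v\;,
\end{equation}
with one exception: for the third edge of an exceptional vertex the value at
$s=z_v-1$ is one less. Note that exceptional vertices have $z_v\geq6$.

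\begin{lemma}\label{sink}
Let $H$ be a non-empty connected subgraph whose vertices have multiplicity at
least 3. Then $H$ contains a path $C$, whose edges are principal at both ends,
such that every edge of $H$ which is principal at a vertex of $C$ belongs to $C$.
\end{lemma}

\begin{proof}
We first show that each edge $vu$ of $H$ is principal at one end at least. By
reciprocity we may suppose that $f_{vu}(1)=1$. If the edge is not principal at
$v$, then $f_{vu}(s)=s$ for $s\leq\min(3,z_v-1)$. Reciprocity gives
$f_{uv}(1)=2$. It also gives $f_{uv}(2)\leq3$ if $z_v>3$, and for $z_v=3$ this
inequality holds by Lemma \ref{steps}. So the edge is principal at $u$, by
\eqref{flat}.

The edges of $H$ which are principal at both ends form disjoint paths, where we
include paths consisting of one vertex. Contract these paths, and direct each
remaining edge away from the end at which it is principal. The resulting tree has
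a vertex without outgoing edges. Let $C$ be the corresponding path.
\end{proof}

Let $v_1,\dots,v_\ell$ be a closed chain. Write $z_i$ for the multiplicity of
$v_i$, and $f_i^\pm$ for $f_{v_iv_{i\pm1}}$, with $f_1^-=f_\ell^+=0$. Put
$c_i=b_{v_i}-\sum f_{v_iu}(1)$, where $u$ runs over the neighbours of $v_i$
outside the chain. By \eqref{sum} and \eqref{flat}
\begin{equation}\label{chain}
f_i^-(s)+f_i^+(s)=c_is+1\qquad\text{for }1\leq s<z_i\;,
\end{equation}
unless $v_i$ is exceptional and $s=z_i-1$, in which case the sum is $c_is+2$.

A sequence of integers $P_0,\dots,P_{\ell+1}$ is called \textit{linear} if
$P_{i-1}+P_{i+1}=c_iP_i$ for $1\leq i\leq\ell$. Two consecutive terms can be
prescribed freely. Their greatest common divisor does not depend on the position,
and neither does $P_iQ_{i+1}-P_{i+1}Q_i$ for a second linear sequence $Q$.

\begin{remark}\label{noskip}
Suppose that $P_iQ_{i+1}-P_{i+1}Q_i=1$. On an interval of indices where $P_i>0$,
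the fractions $Q_i/P_i$ are reduced and increasing, and no integer lies strictly
between two successive ones.
\end{remark}

\begin{lemma}\label{transport}
Let $P$ be linear, with $1\leq P_i<z_i$ and $P_{i+1}\geq1$.
\begin{enumerate}
\item If $f_i^+(P_i)>P_{i+1}$, then $i<\ell$, $P_{i+1}<z_{i+1}$ and
$f_{i+1}^+(P_{i+1})>P_{i+2}$.
\item If moreover $f_i^+(s)=\fl{sP_{i+1}/P_i}+1$ for $1\leq s\leq P_i$, then
\[
f_{i+1}^-(t)=\ce{tP_i/P_{i+1}}\;,\qquad f_{i+1}^+(t)=\fl{tP_{i+2}/P_{i+1}}+1
\qquad\text{for }1\leq t\leq P_{i+1}\;.
\]
\end{enumerate}
The same holds with the direction of the chain reversed.
\end{lemma}

\begin{proof}
(1) As $f_i^+\neq0$, the vertex $v_{i+1}$ exists, and
$z_{i+1}\geq f_i^+(P_i)>P_{i+1}$. Reciprocity gives $f_{i+1}^-(P_{i+1})\leq P_i$.
So $f_{i+1}^+(P_{i+1})\geq c_{i+1}P_{i+1}+1-P_i=P_{i+2}+1$.

(2) By reciprocity $f_{i+1}^-(t)$ is the least $s$ with $sP_{i+1}/P_i\geq t$. This
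is the first formula. The second follows from \eqref{chain}, unless $v_{i+1}$ is
exceptional and $P_{i+1}=z_{i+1}-1=q+q'$. In that case both edges of the chain
are principal at $v_{i+1}$, so the label towards $v_i$ has denominator $q$ or
$q'$. By \eqref{min} and the first formula this label is $P_i/(q+q')$. That is
impossible, because $q,q'\geq2$ are prime to $q+q'$.
\end{proof}

Suppose that $z_a\geq3$. By \eqref{subadd} and \eqref{sum} exactly one edge at
$v_a$ has $f(2)=2f(1)-1$. It is principal at $v_a$, so it lies in the chain. We
number the chain so that it leads to $v_{a+1}$.

\begin{prop}\label{descent}
In this situation let $P$ be the linear sequence with $P_a=1$ and
$P_{a+1}=f_a^+(1)-1$. There is an index $e$ with $a<e\leq\ell$ such that
\begin{enumerate}
\item $P_a,\dots,P_{e-1}$ are positive, $P_{e-1}=1$, $P_e=0$ and
$f_{e-1}^+(2)=1$;
\item $z_i\leq z_{e-1}$ whenever $a\leq i<e$ and $P_i=1$;
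\item $z_e<z_a$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $f_a^+(s)=sP_{a+1}+1$ for $s=1,2$. Apply Lemma \ref{transport}(2)
repeatedly to the sequence $2P$, as long as the next term is positive. We reach
a first index $e\leq\ell+1$ with $e>a$ and $P_e\leq0$, and for $a\leq i<e$ we
obtain
\begin{equation}\label{exact}
2P_i<z_i\;,\qquad f_i^+(s)=\fl{sP_{i+1}/P_i}+1\quad\text{for }1\leq s\leq2P_i\;.
\end{equation}
In particular $0\leq f_{e-1}^+(2P_{e-1})=2P_e+1$. So $P_e=0$. Consecutive terms
are coprime, so $P_{e-1}=1$ and $f_{e-1}^+(2)=1$. This also shows that
$e\leq\ell$.

(2) If $P_i=1$, then $f_i^+(1)=P_{i+1}+1$, so the label from $v_i$ to $v_{i+1}$
exceeds $P_{i+1}$. Thus $f_i^+(s)>sP_{i+1}$ for $s=z_i-1$. Repeated application of
Lemma \ref{transport}(1) to $sP$ gives $z_{e-1}>sP_{e-1}=z_i-1$.

(3) We may assume that $z_e\geq3$. Let $Q$ be linear with $Q_e=1$ and
$Q_{e-1}=f_e^-(1)-1$. As $f_{e-1}^+(2)=1$, reciprocity gives $Q_{e-1}\geq2$. We
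have $P_{e-1}Q_e-P_eQ_{e-1}=1$, so Remark \ref{noskip} applies to the indices
$a,\dots,e-1$.

We claim that $Q_a\geq2$. If not, there is an $i$ with $a\leq i<e-1$ and
$P_i=Q_i=1$. Then $Q_{i+1}=P_{i+1}+1$, and $Q_i,\dots,Q_e$ are positive. By
\eqref{label} we can write $f_e^-(2)=2Q_{e-1}+1+\varepsilon$ with
$\varepsilon\in\{0,1\}$. The linear sequence $R=2Q+\varepsilon P$ is positive
from $i$ to $e$, with $R_e=2$, and $f_e^-(s)=\fl{sR_{e-1}/R_e}+1$ for $s=1,2$.
Apply Lemma \ref{transport}(2) to $R$ in the reverse direction, down to the index
$i$. As $R_i=2+\varepsilon$ and $R_{i+1}=(2+\varepsilon)P_{i+1}+2$, we find
\[
f_i^+(2)=\ce{2R_{i+1}/R_i}=2P_{i+1}+2\;.
\]
This contradicts \eqref{exact} and proves the claim.

So $Q_a,\dots,Q_e$ are positive. For $s=z_e-1$ we have $f_e^-(s)>sQ_{e-1}$, as in
(2). Lemma \ref{transport}(1), applied to $sQ$ in the reverse direction, gives
$z_a>sQ_a\geq2(z_e-1)\geq z_e$.
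\end{proof}

\begin{theorem}\label{two}
Every rational graph has a vertex of multiplicity at most 2.
\end{theorem}

\begin{proof}
Otherwise Lemma \ref{sink} with $H=\Gamma$ provides a closed chain. Choose on it a
vertex $v_a$ of least multiplicity. This contradicts Proposition
\ref{descent}(3).
\end{proof}

The graph $E_8$ shows that the bound is sharp.

\begin{cor}
Every rational surface singularity contains an irreducible curve of multiplicity
at most 2.
\end{cor}

\begin{proof}
The maximal ideal pulls back to $\mathcal O(-Z)$ on the resolution \cite{ar}. So a
smooth curve germ, transversal to $E_v$ at a general point, maps to a curve of
multiplicity $z_v$.
\end{proof}

\section{Multiplicities on the canonical model}
The canonical model is obtained by contracting the $(-2)$-curves. Its graph has
the non-$(-2)$'s as vertices, each with its multiplicity. Two of them are joined
by an edge if they are adjacent in $\Gamma$, or if they are the only non-$(-2)$'s
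attached to some maximal RDP-configuration. A configuration attached to three
non-$(-2)$'s gives a T-joint \cite[\S2]{st}.

\begin{theorem}\label{six}
On every rational graph of degree at least 3 some non-$(-2)$ has multiplicity at
most 6. If no vertex carries both a tail of length 1 and a tail of length 2, then
some non-$(-2)$ has multiplicity at most 4.
\end{theorem}

\begin{proof}
Suppose that all non-$(-2)$'s have multiplicity at least 5. Let $H$ be the
subgraph on the vertices of multiplicity at least 5. It is not empty, and all
vertices outside $H$ are $(-2)$'s.

Step 1: the complement of $H$ consists of tails. Let $v\notin H$. By concavity
the multiplicity increases in the first step of a shortest path from $v$ to $H$.
The remaining neighbours of $v$ therefore have total multiplicity less than
$z_v$. So they are $(-2)$'s, and each has multiplicity at least $z_v/2$. Hence
there is at most one of them. Thus $v$ has one neighbour of higher multiplicity,
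at most one of lower multiplicity, and no others. It follows that each component
of $\Gamma\setminus H$ is a tail at a vertex of $H$, and that $H$ is connected.
Below, the word tail refers to these components.

Step 2: choice of a closed chain. Take $C\subset H$ as in Lemma \ref{sink}. An
edge outside $C$, which is principal at a vertex of $C$, leads into a tail. As at
most two edges are principal at any vertex, adding these tails to $C$ gives a
path. It is a closed chain, and $c_i=2$ on the tails. Let $S$ consist of the
vertices of $C$ and of those leaves of the added tails that have multiplicity at
least 3. Choose $v_a\in S$ of least multiplicity, and apply Proposition
\ref{descent}. We speak of the left and the right tail according to the resulting
numbering. If $v_a$ lies in a tail, then $a=1$, and $P$ takes the values
$1,2,3,\dots$ on the left tail and the vertex following it.

Step 3: the chain has four vertices. As $z_e<z_a$, we have $v_e\notin S$. Since
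$e>a$ and $P_e=0$, the vertex $v_e$ does not lie in the left tail, so it lies in
the right one. From $f_{e-1}^+(2)=1$ and \eqref{tail} we see that it is the leaf.
Hence $z_e\leq2$ and $z_{e-1}\leq4$. So $v_{e-1}$ is in the right tail too, and
$a\leq e-2$. Read from the leaf, $P$ takes the values $0,1,2,\dots$ on this tail
and the vertex preceding it.

Let $i$ be the largest index with $a\leq i\leq e-2$ and $P_i=1$. Then
$z_i\leq z_{e-1}\leq4$, so $v_i$ lies in a tail, which can only be the left one.
Therefore $a=i=1$ and $P_2=P_{e-2}=2$. Choose $Q$ as in Remark \ref{noskip}. The
fractions $Q_j/P_j$, $1\leq j\leq e-1$, increase from one integer to the next, so
only one of them has denominator 2. We conclude that $e=4$.

Thus $v_2\in H$ carries the tail $v_1$ and the tail $v_3,v_4$. This proves the
second statement. By concavity $z_2\leq3z_4\leq6$. If $v_2$ is a non-$(-2)$, we
are done. Otherwise $z_1+z_3\geq z_2/2+2z_2/3>z_2$ shows that any further
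neighbour of $v_2$ has multiplicity less than $z_2$. By concavity the
multiplicities decrease along the whole path from $v_2$ to a nearest
non-$(-2)$.
\end{proof}

For the converse we use the following operation, which attaches a configuration
of type $A_n^k$ in the notation of \cite{st}.

\begin{lemma}\label{attach}
Let $v$ be a vertex of multiplicity $z$ in a rational graph, and let $k\geq1$.
Take a chain of $(-2)$'s with multiplicities
\[
z,\ 2z,\ \dots,\ kz,\ kz-1,\ kz-2,\ \dots,\ 1\;,
\]
join its vertex of multiplicity $kz$ to $v$, and increase $b_v$ by $k$. The new
graph is rational. Its fundamental cycle has the old multiplicities on the old
vertices and the stated ones on the chain.
\end{lemma}

\begin{proof}
The cycle in question is anti-nef. We extend the slopes of Proposition
\ref{slopes}, using a small irrational $\epsilon>0$. In the direction away from
$v$ take $k-\epsilon$ on the edge at $v$, then $(j-1)/j-\epsilon$ on the edge from
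$jz$ to $(j-1)z$, and $1-\epsilon$ on the edges of $kz,kz-1,\dots,1$. For small
$\epsilon$ the inequalities \eqref{S1} hold in both directions. At $v$ both sides
of \eqref{S2} increase by $ks$. At the vertex $kz$, at the vertices $jz$ with
$j<k$, and at the remaining new vertices of multiplicity at least 2, the left
hand side of \eqref{S2} is respectively
\[
\Bigl\lfloor\frac sk\Bigr\rfloor+1+\Bigl\lceil\frac{s(k-1)}k\Bigr\rceil+s\;,\qquad
\Bigl\lfloor\frac{s(j+1)}j\Bigr\rfloor+1+\Bigl\lceil\frac{s(j-1)}j\Bigr\rceil\;,
\qquad (s+1)+s\;.
\]
Each of these equals $2s+1$.
\end{proof}

\begin{theorem}\label{realise}
Let $T$ be a finite tree with a positive multiplicity at each vertex. Then $T$ is,
for suitable weights, the graph of the canonical model of a rational singularity
if and only if one of the multiplicities is at most 6. In that case all
sufficiently large weights occur.
\end{theorem}

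\begin{proof}
The condition is necessary by Theorem \ref{six}. Conversely, choose as root of $T$
a vertex of multiplicity at most 6. Start with $A_1$ or $E_8$, and mark a vertex of
this multiplicity. Suppose that a vertex of $T$ with multiplicity $z$ is already
represented by a marked vertex $v$, and that it has a child with multiplicity
$z'$. Apply Lemma \ref{attach} at $v$ with $kz>z'$, and mark the vertex of
multiplicity $z'$ among $kz-1,\dots,1$. Continue until all of $T$ is represented.

Finally apply the lemma with $k=1$ at each marked vertex, as often as desired and
at least once. Each application raises the weight by one. The marked vertices are
now exactly the non-$(-2)$'s. Each maximal RDP-configuration is attached either to
one of them, or to a parent and its child. So the graph of the canonical model is
$T$.
\end{proof}

\begin{remark}
Theorem \ref{six} also holds in the presence of T-joints. We do not give a closed
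criterion for the converse in that case. For a given hypertree with weights and
multiplicities, existence is decided by Theorem \ref{main} and Corollary
\ref{finite} below.
\end{remark}

\section{Graphs of given degree}
By \eqref{degree} a non-$(-2)$ has multiplicity at most $m-2$. We now bound the
multiplicities of all vertices.

\begin{theorem}\label{max}
The largest multiplicity of a vertex in a rational graph of degree $m$ is $2m$ for
$m=3,4$, and $2m-1$ for $m\geq5$.
\end{theorem}

\begin{proof}
The values are attained. For $m=3$ attach a $(-3)$ to the end of the longest
branch of $E_7$. For $m=4$ take Example \ref{eight}. For $m\geq5$ attach a $(-m)$
to the end of a short branch of $D_{2m+1}$. The first and the last graph are
$E_7^3$ and ${}^{I\!I}\!D^m_{2m+1}$ in \cite[Table 1]{st}.

Let $M$ be the largest multiplicity in a graph of degree $m\geq3$, and suppose
that $M\geq7$ and $M\geq2m$. We have to show that $M=8$ and $m=4$. Put
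\[
K=m-2=\sum z_w(b_w-2)\leq M/2-2\;.
\]

Step 1: a vertex of multiplicity $M$. Let $v$ be the first vertex to reach $M$ in
a computation sequence. It is a $(-2)$, as $M>K$. At step $(v,M-1)$ its neighbours
have coefficients less than $M$ with sum $2M-1$, so there are at least three. By
\eqref{sum} with $s=1$ there are exactly three, and $f_{vu}(1)=1$ for each. The
three differences $d_u=M-z_u$ have sum at least $M$. By \eqref{flat} the edges
which are not principal at $v$ contribute at most 2 to this sum. So the principal
ones contribute at least $M-2$.

Step 2: a principal edge leads into a tail. A $(-2)$ with coefficient 1 in
$X_v(1)$, other than $v$, has valency at most two, and if the valency is two, both
neighbours have coefficient 1. So the branch at $v$ through $u$ is either a tail,
or it starts with a possibly empty chain of $(-2)$'s leading to a non-$(-2)$ $w$.
In the second case the vertex before $w$ has multiplicity at least $z_w+d_u$, by
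concavity. Hence $d_u\leq(b_w-1)z_w\leq2(b_w-2)z_w$. If this happened for all
principal edges, we would get $M-2\leq2K\leq M-4$.

So a principal edge leads into a tail, say of length $p-1$. It has
$f(s)=s-\fl{s/p}$ and label $(p-1)/p$. It is not the only principal edge, since
otherwise \eqref{sum} would give $f(3)=1$. Let $vu$ be the other one. By
\eqref{sum} and \eqref{flat}
\begin{equation}\label{fvu}
f_{vu}(s)=\fl{s/p}+1\qquad\text{for }1\leq s\leq n\;,
\end{equation}
where $n=M-1$ if $v$ is ordinary and $n=M-2$ if $v$ is exceptional. In both cases
$z_u\geq f_{vu}(M-1)\geq M/p$. Put $\tau=\fl{n/p}$. Then $\tau<z_u$, and
reciprocity gives $f_{uv}(t)=pt$ for $1\leq t\leq\tau$.

Step 3: $p=b_u\leq3$. We have $b_uz_u\geq M$. If $b_u\geq4$, then
$K\geq b_uz_u/2\geq M/2$, which is false. So $b_u\leq3$ and $z_u\geq3$. From
$f_{uv}(1)\leq b_u+1\leq4$ we get $f_{vu}(4)>1$. So $p\leq4$, $\tau\geq1$ and
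$p=f_{uv}(1)\leq b_u+1$.

If $p=b_u+1$, then $u$ is a leaf and $f_{uv}(2)=2p-1$. By reciprocity and
\eqref{fvu} this forces $2p-1>n$, so $M\leq2p$. Then $p=4$, $b_u=3$ and $M\leq8$,
contradicting $K\geq z_u\geq3$. If $p<b_u$, then $p=2$, $b_u=3$ and
$K\geq z_u\geq M/2$, again a contradiction.

Step 4: conclusion. As $p=b_u$, equation \eqref{sum} shows that $u$ has exactly
one further neighbour $w$, and that $f_{uw}(t)=1$ for $t\leq\tau$. If $z_w=1$, then
$b_w\geq z_u>\tau$. If $z_w\geq2$, reciprocity gives
$b_w+1\geq f_{wu}(1)>\tau$. So $b_w\geq\tau$ in any case.

Let $p=3$. Then $K\geq z_u\geq M/3$ gives $M\geq12$, whereas
$K\geq z_u+\tau-2\geq M/3+(M-4)/3-2$ gives $M\leq8$. So $p=2$. If $z_w=1$, then
$m\geq b_w\geq z_u\geq(M+1)/2$, which is false. Therefore $z_w\geq2$ and
$K\geq2(\tau-2)$. An exceptional vertex with $q=2$ has even multiplicity. So for
odd $M$ we have $\tau=(M-1)/2$ and $K\geq M-5$, whence $M\leq6$. For even $M$ we
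have $\tau=M/2-1$ and $K\geq M-6$. This leaves only $M=8$, $K=2$.
\end{proof}

The \textit{complexity} of a graph is the sum of $\delta_v-2$ over the vertices of
valency $\delta_v\geq3$. Stevens \cite[\S3]{st}, sharpening a theorem of L\^e and
Tosun \cite{lt}, bounds it by $m-2$ for $m\geq3$. The following bound does not
involve the multiplicities, and it is smaller as soon as
$\sum(z_v-1)(b_v-2)\geq2$.

\begin{prop}\label{complexity}
The complexity of a rational graph is at most
\[
1+\sum(b_v-2)=m-1-\sum(z_v-1)(b_v-2)\;.
\]
Equality holds for a $(-b)$ with $b+1$ tails of length 1.
\end{prop}

\begin{proof}
Let $I$ be the set of vertices of valency at least 2, which we may assume to be
non-empty. The cycle $E_I=\sum_{v\in I}E_v$ is connected. By \eqref{genus}
\[
0\geq p_a(E+E_I)=E\cdot E_I-1=\sum_{v\in I}(\delta_v-b_v)-1\;,
\]
which gives the bound. The graph in the last statement is rational by Laufer's
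criterion, and has complexity $b-1$.
\end{proof}

\begin{cor}\label{finite}
Only finitely many parts occur in degree $m\geq3$. There is a finite set of
rational graphs of degree $m$, from which all others arise by inserting
$(-2)$-vertices in edges whose two ends have the same multiplicity. Every such
insertion gives a rational graph of degree $m$.
\end{cor}

\begin{proof}
The parts have $b\leq m$ and $z\leq2m$, and there are finitely many such parts.

For $z\geq2$ the set $F(z,z)$ consists of $(z-1)/z$, $1$ and $z/(z-1)$. So a joint
between equal multiplicities has the labels $1$ and $z/(z-1)$. There is exactly
one part of weight 2 and multiplicity $z$ with two arms, both leading to
multiplicity $z$, and it has these same two labels. By Theorem \ref{main} it can
be inserted in any such edge, and removed again. The same holds for $z=1$, where
all labels are $\infty$. The degree does not change.

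Remove all these parts. By concavity, a chain of $(-2)$'s of valency two then
takes each multiplicity at most twice, so it has at most $4m$ vertices. There are
at most $m-2$ non-$(-2)$'s. Proposition \ref{complexity} bounds the number of
vertices of valency at least three, and also the number of leaves, which exceeds
the complexity by at most two. So finitely many graphs remain.
\end{proof}

\end{document}
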